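# Long-time states of freely cooling inelastic Maxwell mixtures. Counterflow, thermal and frozen scaling solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous Boltzmann equation is studied for a freely cooling mixture of any number of inelastic Maxwell species in $d\ge2$ dimensions. The initial state is any state of finite energy, and the mass fluxes need not vanish. Outside one hypersurface of the parameter space, the rescaled distributions are proved to converge to one of three self-similar states, selected by an explicit spectral criterion. One is the usual homogeneous cooling state (HCS). The second is an anisotropic state in which the species keep flowing through each other. The third is a frozen state of infinite energy, whose characteristic speed $t^{-3/(2p)}e^{-\kappa t}$ is exponentially smaller than the thermal speed. For each state, the degree beyond which the velocity moments diverge is determined, and the tail of the frozen state is obtained exactly. All three states occur in binary mixtures. In particular, a small positive concentration of sufficiently heavy particles freezes a granular gas.

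## I. INTRODUCTION

Rapid dilute granular flows are commonly described by the Boltzmann equation for smooth inelastic hard spheres. Exact results for it are rare, because the collision rate depends on the relative velocity. Inelastic Maxwell models (IMM) [1] keep the collision rule and remove this dependence. For one freely cooling species the outcome is well understood. There is a scaling solution with an algebraic tail, the HCS [2,3], and Bobylev, Cercignani and Toscani proved that it attracts all solutions with a finite moment of order above two [4] (see also [5]).

For mixtures, scaling solutions have been analyzed in one dimension [6], for an impurity [7], and for elastic particles in contact with a thermostat [8]. The fourth cumulants of the HCS were computed in Ref. [9]. The closest work is that of Sánchez Romero and Garzó [10]. They evaluated the collisional moments up to degree four in a binary mixture without diffusion. They found that the scaled second-degree moments converge in free cooling, whereas those of third and fourth degree may diverge. They left open the inclusion of mass fluxes and the algebraic tail suggested by these divergences.

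Here we determine the long-time behavior of the entire distribution, for any number of species and with mass fluxes allowed. Apart from one borderline case, this also yields the divergence threshold among moments of all real degrees. The HCS turns out to be only one of three possible limits. It can fail to attract even when there is no diffusion and all scaled second-degree moments converge. The two other limits and the selection criterion are the main results. The proof of convergence to the HCS itself adapts the method of Ref. [4].

Several ideas come from other problems. For scalar kinetic equations with one species and nonnegative weights, the role of the minimum of a spectral function is known [5,11,12]. In that setting Buraczewski, Kolesko and Meiners [13] obtained a correction $t^{-3/(2p)}$, which is Bramson's front delay [14], from limit theorems for branching random walks. Their theorem does not apply to several species, vector velocities or nonzero drifts, so we give a direct proof. Its strategy, matching the leading edge of a front to its interior, comes from the Fisher–KPP literature [15]. Travelling waves of related multitype branching processes are studied in Ref. [16]. The three regimes resemble those of directed polymers with complex weights [17].

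The paper is organized as follows. Section II introduces the model, and Sec. III gives the eigenvalues and the main results. Sections IV–VI prove convergence to the three states. Binary mixtures are examined in Sec. VII, and Sec. VIII discusses the results. Technical parts of the proofs are in four Appendices.

## II. BOLTZMANN KINETIC EQUATION FOR INELASTIC MAXWELL MIXTURES

Consider species $r=1,\dots,N$ with masses $m_r$, number densities $n_r$ and mass densities $\rho_r=m_rn_r$. The coefficients of restitution $\alpha_{rj}=\alpha_{jr}\in[0,1]$ are not all equal to one. Let $f_r(t)$ be the velocity distribution, normalized as a probability measure, and let $V_r(t)$ be a random velocity with this law. The Boltzmann equation is

$$
\frac{d}{dt}\int\varphi\,df_r=\sum_j\omega_{rj}\iint\Big\langle\varphi\big(v-b_{rj}[\sigma\cdot(v-v_*)]\sigma\big)-\varphi(v)\Big\rangle\,df_r(v)\,df_j(v_*).\tag{1}
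$$

Here $b_{rj}=(1+\alpha_{rj})m_j/(m_r+m_j)\in(0,2)$, and $\langle\cdot\rangle$ is the uniform average over the unit vector $\sigma$.

The frequencies $\omega_{rj}>0$ are constants with $n_r\omega_{rj}=n_j\omega_{jr}$ (Model A of Ref. [10]). If they all carry a common factor $T^\beta$, where $T$ is the granular temperature (Model B), a change of time variable gives Eq. (1) again. We assume finite initial energy and zero total momentum, and we exclude the state in which all particles are at rest.

The characteristic functions $\phi_r(k,t)=\int e^{ik\cdot v}df_r$ obey

$$
\partial_t\phi_r=\mathcal C_r[\phi]\equiv\sum_j\omega_{rj}\big\langle\phi_r(k')\phi_j(k'')-\phi_r(k)\big\rangle,\tag{2}
$$

with $k''=b_{rj}(k\cdot\sigma)\sigma$ and $k'=k-k''$. Picard iteration gives a unique global solution, and finite moments remain finite. With $c=\hat k\cdot\sigma$,

$$
|k'|=a_{rj}|k|,\qquad |k''|=b_{rj}|c||k|,\qquad a_{rj}=\sqrt{1-b_{rj}(2-b_{rj})c^2}\le1 .
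$$

The function $w=1-\phi$ satisfies $\partial_tw=Lw-Q(w)$, where

$$
(Lw)_r=\sum_j\omega_{rj}\langle w_r(k')+w_j(k'')-w_r(k)\rangle,\qquad Q(w)_r=\sum_j\omega_{rj}\langle w_r(k')w_j(k'')\rangle.\tag{3}
$$

The mean velocities satisfy

$$
\dot U=-\mathsf DU,\qquad(\mathsf DU)_r=\frac1d\sum_j\omega_{rj}b_{rj}(U_r-U_j).\tag{4}
$$

Since $\rho_r\omega_{rj}b_{rj}$ is symmetric, $\mathsf D$ is self-adjoint for the weights $\rho_r$. It is positive definite on the subspace $\sum_r\rho_rU_r=0$. Hence, unless $U(0)=0$,

$$
U(t)=e^{-\nu t}u+O(e^{-\nu't}),\qquad\mathsf Du=\nu u,\quad u\ne0,\quad0<\nu<\nu'.\tag{5}
$$

We set $\nu=\infty$ if $U(0)=0$.

Below, $C$, $\delta$ and $\eta$ denote positive constants that may depend on the mixture and on the initial data.

## III. EIGENVALUES OF ARBITRARY DEGREE AND LONG-TIME STATES

### A. Eigenvalues for inelastic Maxwell mixtures

Let $P_\ell$ be the Gegenbauer polynomial for the unit sphere of $\mathbb R^d$, with $P_\ell(1)=1$. By the Funk–Hecke formula, $L$ acts on $|k|^q$ times a spherical harmonic of rank $\ell$ through the matrix

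$$
\mathsf L_{rj}(q,\ell)=\delta_{rj}\sum_i\omega_{ri}\Big\langle a_{ri}^qP_\ell\Big(\frac{1-b_{ri}c^2}{a_{ri}}\Big)-1\Big\rangle+\omega_{rj}b_{rj}^q\big\langle|c|^qP_\ell(|c|)\big\rangle.\tag{6}
$$

For $N=2$ and Ikenberry polynomials of degree $q\le4$, the entries of $-\mathsf L(q,\ell)$ are the collisional rates of Ref. [10].

For $q>0$, the matrix $\mathsf L(q)\equiv\mathsf L(q,0)$ has positive off-diagonal entries. Let $\Lambda(q)$ be its Perron eigenvalue and $h(q)$ its positive eigenvector, with $\sum_rh_r=1$. Both are analytic in $q$. The next lemma is proved in Appendix A.

**Lemma 1.** (i) For each $q>0$ and all real $\xi$,

$$
\big\|e^{t\mathsf L(q-i\xi,\ell)}\big\|\le Ce^{\Lambda(q)t}\times\begin{cases}e^{-\delta\min(\xi^2,1)t},&\ell=0,\\ e^{-\delta t},&\ell\ge1.\end{cases}\tag{7}
$$

(ii) One has $\Lambda''>0$ and $\zeta\equiv-\Lambda(2)>0$. There is a $p>1$ such that $\Lambda(q)/q$ is strictly decreasing for $q<p$ and strictly increasing for $q>p$.

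The number $\zeta$ is the cooling rate in the absence of diffusion. Define

$$
\bar p=\min(p,2),\qquad\kappa=-\Lambda(\bar p)/\bar p .\tag{8}
$$

Thus $\kappa=\zeta/2$ if $p\ge2$, and $\kappa>\zeta/2$ if $p<2$.

### B. Main results

From now on $\gamma=\min(\nu,\kappa)$. The scaled function $\Phi(k,t)=\phi(e^{\gamma t}k,t)$ obeys

$$
\partial_t\Phi=\gamma k\cdot\nabla\Phi+\mathcal C[\Phi].\tag{9}
$$

A *profile* is a family of probability measures whose characteristic functions form a stationary solution of Eq. (9). The symbol $\Rightarrow$ means convergence in law as $t\to\infty$.

**Theorem 1.**

**(a) Counterflow state.** Suppose that $\nu<\kappa$, or that $\nu=\kappa$ and $p<2$. Then

$$e^{\nu t}V_r(t)\Rightarrow F_r^u.$$

The profile $F^u$ depends on the initial data only through $u$. It has means $u_r$, so it is anisotropic.

**(b) HCS.** Suppose that $\nu\ge\kappa$ and $p>2$. Put $\vartheta(t)=1$ if $\nu>\kappa$, and $\vartheta(t)=1+t$ if $\nu=\kappa$. Then, for some $A>0$,

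$$\frac{e^{\kappa t}V_r(t)}{A\sqrt{\vartheta(t)}}\Rightarrow F_r^{\rm th}.$$

**(c) Frozen state.** Suppose that $\nu>\kappa$ and $p<2$. Then, for some $A>0$,

$$A^{-1}t^{3/(2p)}e^{\kappa t}V_r(t)\Rightarrow F_r^{\rm fr},$$

and, as $x\to\infty$,

$$
F_r^{\rm fr}(|v|>x)\sim h_r(p)\,\frac{2^p\,\Gamma\big(\frac{d+p}2\big)}{\Gamma\big(\frac d2\big)\Gamma\big(1-\frac p2\big)}\,\frac{\ln x}{x^p}.\tag{10}
$$

The profiles $F^{\rm th}$ and $F^{\rm fr}$ are isotropic and independent of the initial data.

The only case not covered is $p=2$ with $\nu\ge\kappa$. It requires the relation $2\Lambda'(2)=\Lambda(2)$ among the parameters.

**Theorem 2.** In each case of Theorem 1, let $q_*$ be the largest root of $\Lambda(q)+q\gamma=0$. For every species, the absolute moment of order $q>0$ of the profile is finite if $q<q_*$ and infinite if $q>q_*$.

By Fatou's lemma, the scaled absolute moments of order $q>q_*$ then diverge in time for every initial state. Theorem 2 is proved in Appendix D.

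### C. Comparison of solutions

Write

$$
\mathcal L=L+\gamma k\cdot\nabla,\qquad\chi(q)=\Lambda(q)+q\gamma,\qquad y=-\ln|k|,\qquad\|w\|_q=\sup_{r,\,k\ne0}\frac{|w_r(k)|}{h_r(q)|k|^q}.
$$

The semigroup $e^{t\mathcal L}$ preserves positivity and multiplies $h(q)|k|^q$ by $e^{\chi(q)t}$.

We say that a family $g$ of characteristic functions has *residual* $R$ if it solves Eq. (9) with $R$ added to the right side. Characteristic functions have modulus at most one, so two such families satisfy

$$
\partial_t|g-\tilde g|\le\mathcal L|g-\tilde g|+|R-\tilde R|\tag{11}
$$

in the form integrated along characteristics. Iterating this inequality gives

$$
\|(g-\tilde g)(t)\|_q\le e^{\chi(q)t}\|(g-\tilde g)(0)\|_q+\int_0^te^{\chi(q)(t-s)}\|(R-\tilde R)(s)\|_q\,ds.\tag{12}
$$

Mass fluxes are handled by shifting the velocities. Let $\Phi$ solve Eq. (9), let $\dot\Delta=(\gamma-\mathsf D)\Delta$, and put $g_r=\Phi_re^{ik\cdot\Delta_r}$. With $\theta=k''\cdot(\Delta_j-\Delta_r)$, one has $-k\cdot(\mathsf D\Delta)_r=\sum_j\omega_{rj}\langle\theta\rangle$. The residual of $g$ is therefore

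$$
R_r=\sum_j\omega_{rj}\Big\langle g_r(k')g_j(k'')\big(e^{-i\theta}-1+i\theta\big)+i\theta\big[g_r(k)-g_r(k')g_j(k'')\big]\Big\rangle .
$$

In terms of $W(k)=\sup_{j,\,|\tilde k|\le2|k|}|1-g_j(\tilde k)|$, this gives

$$
|R|\le C|k||\Delta|\min\{1,\ |k||\Delta|+W(k)\}.\tag{13}
$$

Finally, set $\epsilon_t=(2+t)^{-3/2}\ln^2(2+t)$, which is integrable in time.

**Lemma 2.** Suppose that $\gamma<\kappa$, or that $\gamma=\kappa$ and $p<2$. Let $|g-\tilde g|\le C|k|^2$ at $t=0$. Assume that, for some $\eta>0$,

$$
|R|+|\tilde R|\le Ce^{-\eta t}|k|^q\quad\text{for all }q\le2\text{ with }|q-\bar p|\le\eta .\tag{14}
$$

Then

$$
|g-\tilde g|\le C\epsilon_t|k|^{\bar p}(1+y_+).\tag{15}
$$

If $\gamma<\kappa$, then $\chi(\bar p)<0$ and Eq. (12) gives exponential decay. The case $\gamma=\kappa$ is proved in Appendix B.

## IV. RELAXATION TO THE COUNTERFLOW STATE

We prove Theorem 1(a), so $\gamma=\nu$. Let $\Phi^0$ be the solution of Eq. (9) with $\Phi_r^0(k,0)=e^{ik\cdot u_r}$. Its scaled means equal $u_r$ at all times. Hence $|\Phi^0(k,s)-\Phi^0(k,0)|\le C|k|^2$ for $0\le s\le1$.

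Apply Lemma 2 to $\Phi^0(\cdot,t+s)$ and $\Phi^0(\cdot,t)$. Since $\sum_n\epsilon_n<\infty$, the function $\Phi^0$ converges locally uniformly to a limit $\Phi^u$, and

$$
|\Phi_r^0(k,t)-e^{ik\cdot u_r}|\le C|k|^{\bar p}(1+y_+)\qquad(t\ge0).\tag{16}
$$

The limit consists of characteristic functions and is a stationary solution of Eq. (9). Recall that for $0<q<2$ the absolute moment of order $q$ is a constant multiple of $\int(1-\operatorname{Re}\Phi)|k|^{-q-d}dk$. By Eq. (16), the moments of order $q<\bar p$ are therefore bounded uniformly in time. Since $\bar p>1$, the limit has means $u_r$, and $|1-\Phi^0|\le C|k|$.

Now let $\Phi$ be any solution satisfying Eq. (5). Put $\Delta=e^{\nu t}U(t)-u=O(e^{-\eta t})$ and $g=\Phi^0e^{ik\cdot\Delta}$. Then $W\le C|k|$, and Eq. (13) yields $|R|\le Ce^{-\eta t}\min(|k|,|k|^2)$.

The families $g$ and $\Phi$ have the same means, so they differ by $O(|k|^2)$ initially. Lemma 2 gives $\Phi-g\to0$, and thus $\Phi\to\Phi^u$. ∎

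## V. RELAXATION TO THE HCS

The variances $\Theta_r=\int|v-U_r|^2df_r$ obey, in unscaled variables,

$$
\dot\Theta_r=[\mathsf L(2)\Theta]_r+\frac1d\sum_j\omega_{rj}b_{rj}^2|U_r-U_j|^2 .\tag{17}
$$

The source is nonnegative, and it is positive for some $r$ unless all the $U_r$ coincide. The traceless part of the second moments evolves with the matrix $\mathsf L(2,2)$ and a source $O(|U|^2)$.

Assume the hypotheses of Theorem 1(b), so that $\gamma=\zeta/2$. In this section, $U_r$ and $M_r$ denote the first and second moments of $e^{\gamma t}V_r$. Equation (17), the Perron–Frobenius theorem and Eq. (7) give

$$
M_r/\vartheta\to A^2h_r(2)\,\mathsf I,\qquad U_r/\sqrt\vartheta\to0,
$$

for some $A>0$. For $\nu=\kappa$ we have used that the $u_r$ are not all equal.

Because $p>2$, we can choose $q\in(2,3]$ with $\chi(q)<0$. The Taylor remainder $E=\Phi-1-ik\cdot U+\frac12k\cdot Mk$ satisfies

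$$
\partial_tE=\mathcal LE+Q(\Phi-1)-Q(ik\cdot U).
$$

With $x=\sqrt\vartheta\,|k|$, the source is at most $C\min(x^2,x^3)\le Cx^q$. Finite energy implies $|E(k,0)|\le\varepsilon|k|^2+C_\varepsilon|k|^q$ for every $\varepsilon>0$. Since $\chi(2)=0$, Duhamel's formula gives

$$
|E(k,t)|\le C\varepsilon|k|^2+C_\varepsilon e^{\chi(q)t}|k|^q+C\vartheta(t)^{q/2}|k|^q .\tag{18}
$$

The functions $(k,s)\mapsto\Phi\big(k/(A\sqrt{\vartheta(t)}),\,t+s\big)$ solve Eq. (9) and are locally equicontinuous as $t\to\infty$. By Eq. (18), each limit point $G$ is a solution defined for all real $s$, with

$$
\big|G_r(k,s)-1+\tfrac12h_r(2)|k|^2\big|\le C|k|^q\quad\text{for all }s.\tag{19}
$$

Two solutions of this kind coincide: apply Eq. (12) from time $s-S$ and let $S\to\infty$. This class of solutions is invariant under rotations and time translations. Its only member is therefore stationary, isotropic and independent of the initial data. ∎

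## VI. RELAXATION TO THE FROZEN STATE

We prove Theorem 1(c). Here $\gamma=\kappa$ and $1<p<2$, and

$$\chi\ge0,\qquad\chi(p)=\chi'(p)=0.$$

We abbreviate $h=h(p)$. For a function of $k=e^{-y}\hat k$, a bar denotes the average over $\hat k$. We use two radial norms,

$$
[z]_\infty(y)=\sup_{\hat k}|z|,\qquad[z]_2(y)=\Big(\int_y^{y+1}\overline{|z|^2}\,dy'\Big)^{1/2}.
$$

The operator $\mathcal Az=(h|k|^p)^{-1}\mathcal L(h|k|^pz)$, restricted to isotropic functions, generates a random walk $(J_t,Y_t)$ in the variables $(r,y)$. This walk is described in Appendix B. We write $\varpi$ for the stationary law of $J$.

### A. Decay estimates

Let $U=O(e^{-\eta_0t})$, with $\eta_0>0$, be the scaled means. Define

$$
g=\Phi e^{-ik\cdot U},\qquad w=1-g,\qquad z_r=\frac{w_r}{h_r|k|^p}.
$$

For $1\le q\le2$ one has $\min(1,x+x')\le x^{q-1}+x'^{\,1-1/q}$. Equation (13) thus gives

$$\|R\|_q\le Ce^{-\eta_0t}(1+\|w\|_q).$$

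Equation (12) with $\tilde g=1$ and Gronwall's lemma now yield $\|w(t)\|_q\le Ce^{\chi(q)t}$, uniformly in $q\in[1,2]$. As $\chi(p)=0$, condition (14) follows for small $\eta$.

We combine three bounds: $|w|\le2$, Lemma 2, and the last estimate at $q=p+t^{-1/2}$. They give

$$
[z]_\infty\le C\min\big\{e^{py},\ \epsilon_t(1+y_+),\ e^{-y/\sqrt t}\big\},\tag{20}
$$

where the third bound is used only for large $t$. Splitting the integrals at $y=-2\ln t$ and $y=\sqrt t\ln t$, we obtain

$$
\int[z]_\infty\,dy\to0,\qquad\int_{y<0}|y|\,[z]_\infty\,dy\to0.\tag{21}
$$

### B. Leading edge

The following lemma is proved in Appendix C.

**Lemma 3.** The limit $\mathcal M=\lim_{t\to\infty}\sum_r\varpi_r\int y\,\bar z_r\,dy$ exists. Put $K=\sqrt{2/\pi}\,\mathcal M/\Lambda''(p)^{3/2}$. For large $t$ and $\frac12t^{1/4}\le y\le3t^{1/4}$,

$$
\big[z_r(t)-Kyt^{-3/2}\big]_2(y)\le Cy\,t^{-3/2}\,t^{-1/8}.\tag{22}
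$$

The constant $K$ is real because $w(-k)$ is the complex conjugate of $w(k)$. We now show that it is positive.

Let $\omega=1-|\Phi|$, so that $0\le\omega\le\operatorname{Re}w$. Equation (9) implies $\partial_t\omega\ge\mathcal L\omega-Q(\omega)$ almost everywhere.

Let $\mathcal A^*$ be the adjoint of $\mathcal A$ with respect to $\varpi\otimes dy$. Appendix B provides numbers $\psi_r^*$ with $\mathcal A^*(y+\psi^*)=0$. Then $H_r=(y+\psi_r^*)_+$ satisfies $\mathcal A^*H\ge0$. Consider

$$
\mathcal J(t)=\sum_r\varpi_r\int H_r(y)\,\frac{\bar\omega_r}{h_r|k|^p}\,dy .
$$

On the support of $H$ the wave vector is bounded, so Eq. (20) bounds the factor at $k''$ in $Q(\omega)$ by $C\epsilon_t$. In the remaining factor we change the variable from $|k|$ to $|k'|$. Since $|k'|\le|k|$ and $H_r$ is nondecreasing, we get

$$\dot{\mathcal J}\ge-C\epsilon_t\mathcal J.$$

By Eq. (17), some $f_r(1)$ is not a point mass. Its characteristic function has modulus below one almost everywhere, so $\mathcal J(1)>0$. As $\epsilon_t$ is integrable, $\liminf\mathcal J>0$. On the other hand, Eq. (21) gives $\limsup\mathcal J\le\mathcal M$. Hence $K>0$.

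### C. Convergence

Put $A=K^{1/p}$ and $\lambda_t=t^{3/(2p)}/A$, and define

$$
z^t(k,s)=\frac{1-g(\lambda_tk,\,t-s)}{h|k|^p}.
$$

Take two solutions, possibly the same, each with its own constant $K$. Take times $t_1,t_2\in[t,2t]$ with $t$ large. Set $B=t^{1/4}$, $S=t^{3/4}$ and $Z=[z^{t_1}-\tilde z^{\,t_2}]_2$. For $0\le s\le S$, Eqs. (20) and (22) give

$$
Z\le C\min\{e^{py},\,(1+y_+)\ln^2t\}\ \text{ for all }y,\qquad Z\le CBt^{-1/8}\ \text{ for }B\le y\le2B.
$$

The second bound holds because both functions equal $y+O(Bt^{-1/8})$ there, in the norm $[\cdot]_2$.

Start the walk at $y\in[-\ln t,B]$. Stop it when it leaves this interval, or at time $S$ if that comes first. We apply the stopping inequality (B1) and the exit estimates (B2), writing $\mathsf y=\ln t+y_+$. The contributions to $Z(y,0)$ are the following.

- An exit to the left contributes at most $Ct^{-p}$.
- An exit into $[B,2B]$ contributes at most $C(\mathsf y/B)\,Bt^{-1/8}$.
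- No exit before time $S$ contributes at most $C(\mathsf yB/S)\,B\ln^2t=C\mathsf y\,t^{-1/4}\ln^2t$.
- Exits beyond $2B$ and the residuals contribute less than any power of $1/t$.

For $y<-\ln t$ we use $Z\le Ce^{py}$. Altogether,

$$
Z(y,0)\le C(\ln t+y_+)\,t^{-1/8}\qquad(y\le t^{1/4}).\tag{23}
$$

This bound is summable over dyadic times. Thus $g(\lambda_tk,t)$ converges in $L^2$ on every spherical shell to a function $\Phi^{\rm fr}$, which is the same for all initial data.

Equation (23) remains valid with the limit in place of the second solution. Choosing $t=y^4$ and using Eq. (22), we find

$$
\Big[\frac{1-\Phi_r^{\rm fr}}{h_r|k|^p}-y\Big]_2(y)\le C\sqrt y\qquad(y\to\infty).\tag{24}
$$

For a probability measure $F$ with characteristic function $G$, the quantity $\int(1-e^{-\varepsilon^2v^2/2})\,dF$ is the average of $1-G(\varepsilon k)$ over a standard Gaussian vector $k$. Equation (24) therefore implies tightness of the rescaled laws. They converge weakly to measures $F_r^{\rm fr}$, and

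$$
\int\big(1-e^{-\varepsilon^2v^2/2}\big)\,dF_r^{\rm fr}\sim h_r\,2^{p/2}\,\frac{\Gamma(\frac{d+p}2)}{\Gamma(\frac d2)}\,\varepsilon^p\ln\frac1\varepsilon .
$$

We now use Karamata's Tauberian theorem [18, Corollary 8.1.7]. For $X\ge0$, $0<a<1$ and slowly varying $l$, the relation $1-\mathbb Ee^{-sX}\sim s^al(1/s)$ as $s\to0$ is equivalent to $\mathbb P(X>x)\sim x^{-a}l(x)/\Gamma(1-a)$. With $X=v^2$ and $a=p/2$, this gives Eq. (10).

Since $\lambda_tU\to0$, the function $\Phi(\lambda_tk,t)$ has the same limit. Since $\lambda_{t+s}/\lambda_t\to1$, the limit is a stationary solution of Eq. (9). Rotating the initial data changes neither $K$ nor the limit, so the limit is isotropic. ∎

## VII. BINARY MIXTURES

For $N=2$, the function $\Lambda$ is the larger root of a quadratic. Whenever $U_1(0)\ne U_2(0)$, one has $\nu=(\omega_{12}b_{12}+\omega_{21}b_{21})/d$. The counterflow profiles are then rotations and dilations of a single axisymmetric profile.

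### A. Persistent counterflow

Take equal masses and densities, a common $\alpha<1$, $\omega_{11}=\omega_{22}$ and $\omega_{12}=\omega_{21}$. With $b=(1+\alpha)/2$, Eq. (6) gives

$$
\zeta=(\omega_{11}+\omega_{12})\frac{1-\alpha^2}{2d},\qquad\Lambda(4)-2\Lambda(2)=-\frac{2b^2(\omega_{11}+\omega_{12})}{d(d+2)}\big[d-1-3(1-b)^2\big]<0 .
$$

Hence $p>2$ and $\kappa=\zeta/2$, while $\nu=\omega_{12}(1+\alpha)/d$. An initial mass flux therefore leads to the counterflow state if and only if

$$
\frac{\omega_{12}}{\omega_{11}}<\frac{1-\alpha}{3+\alpha}.\tag{25}
$$

In that case Eq. (17) gives $T\propto e^{-2\nu t}$ at long times. The relative drift, measured in units of the thermal speed, tends to a nonzero constant, however small it was initially. If Eq. (25) fails, the mixture reaches the HCS.

### B. Freezing near the tracer limit

Let $\omega_{rj}=x_j\Omega_{rj}$, where $x_j$ is the mole fraction and $\Omega_{rj}=\Omega_{jr}>0$ is fixed. Suppose that

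$$
2\Omega_{12}\,b_{12}(2-b_{12})<\Omega_{22}(1-\alpha_{22}^2).\tag{26}
$$

We claim that, for all sufficiently small $x_1>0$, every initial state freezes.

At $x_1=0$ the matrix $\mathsf L(q)$ is triangular. By Eq. (26), its larger eigenvalue near $q=2$ is $\Lambda_1(q)=\Omega_{12}\langle a_{12}^q-1\rangle$. This function is strictly convex and vanishes at $q=0$, so $\Lambda_1(q)/q$ is strictly increasing. Hence $\Lambda(q)/q<\Lambda(2)/2$ for some $q<2$. This inequality persists for small $x_1$, which gives $p<2$.

Next, $\Lambda\ge\mathsf L_{11}$, $p>1$, and $a_{12}>1-b_{12}c^2$ for almost every $c$. Therefore

$$
\limsup_{x_1\to0}\kappa\le-\Lambda_1(1)<\Omega_{12}b_{12}/d\le\liminf_{x_1\to0}\nu ,
$$

and Theorem 1(c) applies.

For $\Omega_{12}=\Omega_{22}$ and $\alpha_{22}<1$, condition (26) holds when

$$
\frac{m_1}{m_2}>\frac{\alpha_{12}+\sqrt{(1+\alpha_{22}^2)/2}}{1-\sqrt{(1+\alpha_{22}^2)/2}} .
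$$

This is the critical mass above which Ben-Naim and Krapivsky [7] found that the impurity-to-gas temperature ratio diverges. The frozen state is thus the continuation of their heavy-impurity phase to positive concentration.

At positive concentration, Eq. (17) shows that the temperature ratio has a finite limit and that $T\propto e^{-\zeta t}$. Nevertheless $V_r/\sqrt T\to0$ in probability for both species, because $\kappa>\zeta/2$. Asymptotically, all the energy is carried by a vanishing fraction of the particles.

### C. Time behavior of the moments

Suppose that the mixture tends to the HCS and that one of the modes of degree $q=3$ or $4$ studied in Ref. [10] grows in time. Equation (7) then gives $\chi(q)>0$, so $2<q_*<q$. This confirms, in the sense of Theorem 2, the bound on the tail exponent suggested there. It also shows that growth of an anisotropic mode forces the isotropic absolute moment of the same degree to diverge.

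## VIII. DISCUSSION

The long-time state of a freely cooling inelastic Maxwell mixture is decided by two comparisons: $p$ against $2$, and $\nu$ against $\kappa$. Slow diffusion produces the counterflow state. When diffusion is fast or absent, the mixture reaches the HCS if $p>2$ and freezes if $p<2$. The last distinction depends on $\Lambda'(2)$, which the second-degree moment equations do not contain. Convergence of the scaled pressure tensors therefore does not show that the HCS is reached. This matters for Chapman–Enskog expansions, which take the HCS as their reference state.

The results have limitations. The borderline case $p=2$, $\nu\ge\kappa$ remains open; by analogy with Ref. [12], we expect the characteristic speed there to be smaller than the thermal speed by a factor $t^{-1/4}$. For the counterflow state and the HCS we have located the moment threshold, but have not proved a pointwise tail law. Sheared states have not been considered.

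Finally, the ratios of the collision frequencies were assumed constant. Frequencies fitted to hard spheres, as in the figures of Ref. [10], depend on the temperature ratio. This dependence removes the impurity transition [7], and we make no claim about freezing for such models.

## APPENDIX A: PROOF OF LEMMA 1

In the norm $\max_r|x_r|/h_r(q)$, the growth rate of $e^{t\mathsf M}$ is at most

$$\max_r\Big(\operatorname{Re}\mathsf M_{rr}+\sum_{j\ne r}|\mathsf M_{rj}|h_j/h_r\Big).$$

Take $\mathsf M=\mathsf L(q-i\xi,\ell)$. Using $|P_\ell|\le1$ and $\mathsf L(q)h=\Lambda h$, this rate is at most $\Lambda(q)-\delta\,\beta(\xi,\ell)$, where

$$
\beta(\xi,\ell)=\langle|c|^q\rangle-\big|\langle|c|^{q-i\xi}P_\ell(|c|)\rangle\big| .
$$

The variable $\ln|c|$ has a density. A Taylor expansion at $\xi=0$ and the Riemann–Lebesgue lemma give $\beta(\xi,0)\ge\delta\min(\xi^2,1)$.

For $\ell\ge1$ one has $\beta\ge\langle|c|^q(1-|P_\ell(|c|)|)\rangle>0$. As $\ell\to\infty$, this lower bound tends to $\langle|c|^q\rangle$ if $d\ge3$. It tends to $(1-2/\pi)\langle|c|^q\rangle$ if $d=2$, where $P_\ell(\cos\theta)=\cos\ell\theta$. This proves (i).

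In particular, $\operatorname{Re}\Lambda(q-i\xi)\le\Lambda(q)-\delta\xi^2$ for small $\xi$, so $\Lambda''(q)>0$. Since $b_{rj}+b_{jr}=1+\alpha_{rj}$,

$$
\sum_r\rho_r\mathsf L_{rj}(2)=-\frac1d\sum_r\rho_j\omega_{jr}b_{jr}(1-\alpha_{jr})\le0,
$$

with strict inequality for some $j$. Pairing with $h(2)$ gives $\Lambda(2)<0$.

For $q\le1$, the inequality $|k'|+|k''|\ge|k|$ makes the row sums of $\mathsf L(q)$ nonnegative, so $\Lambda(q)\ge0$. Also $\Lambda(q)\ge-\sum_j\omega_{1j}$ for all $q$. Thus $\Lambda(q)/q$ attains its minimum at some $p>1$. Its derivative has the sign of $q\Lambda'-\Lambda$, which is strictly increasing. This proves (ii). ∎

## APPENDIX B: THE ASSOCIATED RANDOM WALK

Let $p<2$ and $\gamma=\kappa$. Since $\chi(p)=0$, the operator $\mathcal A$ acts on isotropic functions as

$$
(\mathcal Az)_r=-\kappa z_r'+\sum_j\omega_{rj}\Big\langle a_{rj}^p\big[z_r(y-\ln a_{rj})-z_r(y)\big]+\frac{h_j}{h_r}(b_{rj}|c|)^p\big[z_j(y-\ln b_{rj}|c|)-z_r(y)\big]\Big\rangle .
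$$

It generates a Markov process $(J_t,Y_t)$ with bounded jump rates. The adjoint $\mathcal A^*$ generates the time-reversed process.

The stationary mean velocity of $Y$ is $-\chi'(p)=0$. Solving the Poisson equation of the finite irreducible chain $J$ gives numbers $\psi_r$ with $\mathcal A(y+\psi)=0$. In the same way we obtain $\psi_r^*$ for the reversed process.

**Stopping inequality.** Divide Eq. (11) by $h|k|^p$ and take either norm $[\cdot]_\infty$ or $[\cdot]_2$. Each gain term is a mixture of translations in $y$ and rotation-invariant averages over $\hat k$. These averages contract both norms.

Thus $Z=[(g-\tilde g)/(h|k|^p)]$ satisfies $\partial_tZ\le\mathcal AZ+\mathcal R$ in integrated form, with $\mathcal R=[(R-\tilde R)/(h|k|^p)]$. In our applications $Z$ is continuous and bounded on bounded time intervals. Optional stopping then gives, for every stopping time $\tau\le t$,

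$$
Z_r(y,t)\le\mathbb E_{r,y}\Big[Z_{J_\tau}(Y_\tau,t-\tau)+\int_0^\tau\mathcal R_{J_s}(Y_s,t-s)\,ds\Big].\tag{B1}
$$

**Exit estimates.** Let $\tau$ be the exit time from $[0,B]$, where $B\ge1$ and $0\le y\le B$. Then

$$
\mathbb P_y(Y_\tau>B)\le C\frac{1+y}B,\qquad\mathbb E_y\tau\le C(1+y)B,\qquad\mathbb P_y(Y_\tau>B+x)\le Ce^{-x}.\tag{B2}
$$

To prove this, note first that downward jumps are at most $\ln2$. The rate of upward jumps larger than $x\ge0$ lies between two positive multiples of $e^{-(p+1)x}$, in every state. For the second kind of jump this holds because the density of $c$ is bounded and positive near zero. The first kind contributes $O(e^{-(p+d-1)x})$, because $a_{rj}^2\ge1-c^2$.

Conditioning on the position before the exit jump, we see that overshoots have uniformly exponential tails. This proves the third estimate. The same holds for the reversed process, with the directions exchanged.

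Now $X=Y+\psi_J$ is a martingale. Its jump laws have no atoms, so $X_t^2-\delta t$ is a submartingale. Optional stopping gives

$$
B\,\mathbb P_y(Y_\tau>B)-C\le\mathbb E_yX_\tau\le y+C,\qquad\delta\,\mathbb E_y\tau\le\mathbb E_yX_\tau^2\le CB^2\,\mathbb P_y(Y_\tau>B)+C .
$$

This proves Eq. (B2). Taking $B=\sqrt t$ and using Markov's inequality, we obtain, for both processes and $t\ge1$,

$$
\mathbb P_y\Big(\inf_{s\le t}Y_s\ge0\Big)\le C(1+y)\,t^{-1/2}.\tag{B3}
$$

**Ballot estimate.** Esseen's inequality [19] states that $\sup_x\mathbb P(X\in[x,x+1])\le C\int_{-1}^1|\mathbb Ee^{i\xi X}|\,d\xi$ for any real random variable $X$. With Eq. (7), it bounds the probability that $Y_t$ lies in a given unit interval by $Ct^{-1/2}$.

We now use a standard three-block argument (see, e.g., Ref. [20]). Divide $[0,t]$ into three equal parts. Given the species at the division points, the increments in the three parts are independent.

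Suppose that the path stays nonnegative and ends in $[x,x+1]$. The first part then stays nonnegative. The last part, read backwards from $x+1$, also stays nonnegative. Given these two parts, the middle increment lies in a prescribed unit interval. Since $\min_r\varpi_r>0$, Eq. (B3) for the reversed process applies to the last part. Hence

$$
\mathbb P_y\Big(\inf_{s\le t}Y_s\ge0,\ Y_t\in[x,x+1]\Big)\le C(1+y)(1+x)(1+t)^{-3/2}.\tag{B4}
$$

**Proof of Lemma 2 for $\gamma=\kappa$.** Use the norm $[\cdot]_\infty$. The hypotheses give, for small $\eta$,

$$
Z\le Ce^{py},\qquad Z(y,0)\le Ce^{-\eta|y|},\qquad\mathcal R(y,s)\le Ce^{-\eta s-\eta|y|}.
$$

Put $B=2\ln(2+t)$. For $y\le-B$ the first bound suffices.

For $y>-B$, let $\tau$ be the first passage time below $-B$, and apply Eq. (B1) with $\min(\tau,t)$. The event $\tau\le t$ contributes at most $Ce^{-pB}\le C\epsilon_t$. By Eq. (B4),

$$
\mathbb E_y\big[e^{-\eta|Y_s|};\,\tau>s\big]\le C(1+y+B)(1+B)(1+s)^{-3/2}.
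$$

Finally, $\int_0^te^{-\eta(t-s)}(1+s)^{-3/2}ds\le C(1+t)^{-3/2}$. The initial term and the residual therefore contribute at most $C\epsilon_t(1+y_+)$. ∎

## APPENDIX C: PROOF OF LEMMA 3

The function $z$ satisfies $\partial_tz=\mathcal Az-\mathcal F$, with $\mathcal F=(Q(w)+R)/(h|k|^p)$. By Eq. (20),

$$
|Q(w)|/|k|^p\le C\min\big\{e^{py},\ \epsilon_t^2(1+y_+)^2e^{-py}\big\}.
$$

Split the integrals at $y=p^{-1}\ln\epsilon_t$ and use Eq. (14). With $\|\cdot\|$ the norm of $L^2(dy\,d\hat k)$, we get

$$
\|\mathcal F\|+\int(1+y^2)[\mathcal F]_\infty\,dy\le C(1+t)^{-7/5}.\tag{C1}
$$

**Reduction to one mode.** Take the Fourier transform $\int e^{-i\xi y}(\cdot)\,dy$ and expand in spherical harmonics. The operator $\mathcal A$ becomes the matrix $\mathsf L(p-i\xi,\ell)+(p-i\xi)\kappa$, conjugated by $\operatorname{diag}h$.

For $\ell=0$ and $|\xi|\le\xi_0$, with $\xi_0$ small, this matrix has the simple eigenvalue

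$$
\mu(\xi)=\chi(p-i\xi)=-\tfrac12\Lambda''(p)\xi^2+\mu_3\xi^3+O(\xi^4).
$$

The corresponding projector $\mathsf P(\xi)$ is analytic, and $\mathsf P(0)=\mathbf 1\varpi^{\mathsf T}$. Let $z^\flat$ be the component of $z$ on these modes. All other modes are damped at a uniform exponential rate, by Eq. (7) and the simplicity of the Perron eigenvalue. Plancherel's theorem and Eq. (C1) give

$$
\|z-z^\flat\|\le C(1+t)^{-7/5}.\tag{C2}
$$

Let $G_0(\xi)$ and $G(\xi,s)$ be the transforms of $\bar z(0)$ and $\bar{\mathcal F}(s)$, multiplied by $\mathsf P(\xi)$. Then $G_0\in C^2$ and $\|G(\cdot,s)\|_{C^2}\le C(1+s)^{-7/5}$.

**Reflection.** The function $z$ is exponentially small at $-y$, so it suffices to compute the odd part of $z^\flat$. Duhamel's formula gives

$$
z^\flat(y,t)-z^\flat(-y,t)=I_t[G_0]-\int_0^tI_{t-s}[G(\cdot,s)]\,ds,\tag{C3}
$$

$$
I_\tau[G]=\frac i\pi\int_{-\xi_0}^{\xi_0}e^{\mu(\xi)\tau}G(\xi)\sin(\xi y)\,d\xi .
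$$

Taylor expansion yields

$$
e^{\mu\tau}G=e^{-\Lambda''(p)\xi^2\tau/2}\big[G(0)+\xi G'(0)+\mu_3\xi^3\tau G(0)\big]+O\big(\|G\|_{C^2}\,\xi^2e^{-\delta\xi^2\tau}\big).
$$

The first term in brackets is even in $\xi$ and does not contribute to $I_\tau$. Using $|\sin\xi y|\le\min(1,|\xi|y)$, we find

$$
|I_\tau[G]|\le C\|G\|_{C^2}\min\{(1+\tau)^{-1},\ y(1+\tau)^{-3/2}\}.\tag{C4}
$$

Using instead $\sin\xi y=\xi y+O(|\xi y|^3)$, we find, for $\tau\ge1$,

$$
I_\tau[G]=y\tau^{-3/2}\Big[\gamma_1G'(0)+\gamma_0G(0)+O\big(\|G\|_{C^2}(\tau^{-1/2}+y^2/\tau)\big)\Big].\tag{C5}
$$

Here $\gamma_1=i\sqrt{2/\pi}\,\Lambda''(p)^{-3/2}$, and $\gamma_0$ is a constant whose value is not needed.

Let $y$ be of order $t^{1/4}$. In Eq. (C3), apply Eq. (C5) to $G_0$ and to the times $s\le\sqrt t$, and apply Eq. (C4) to the remaining times. In units of $yt^{-3/2}$, the errors are

- $O(t^{-1/2})$ from $s\le\sqrt t$,
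- $O(t^{-1/5})$ from $\sqrt t\le s\le t/2$ and from extending the integral of $G$ to infinity,
- $O(t^{-3/20}\ln t)$ from $s\ge t/2$.

With $G_\infty=G_0-\int_0^\infty G(\cdot,s)\,ds$, the left side of Eq. (C3) is therefore

$$
yt^{-3/2}\big[\gamma_1G_\infty'(0)+\gamma_0G_\infty(0)+O(t^{-1/8})\big].
$$

**The constant.** Because $\mu(0)=\mu'(0)=0$,

$$
G_\infty(0)=\lim_{t\to\infty}\mathsf P(0)\!\int\bar z\,dy,\qquad G_\infty'(0)=\lim_{t\to\infty}\Big[\mathsf P'(0)\!\int\bar z\,dy-i\mathsf P(0)\!\int y\bar z\,dy\Big].
$$

By Eq. (21), $\int\bar z\,dy\to0$. Hence $G_\infty(0)=0$, the limit $\mathcal M$ exists, and $\gamma_1G_\infty'(0)=K\mathbf 1$.

It remains to use Eq. (C2) at $y$ and at $-y$, together with $|z(-y)|\le Ce^{-py}$. The error $t^{-7/5}$ is $O(t^{-3/20})$ in units of $yt^{-3/2}$. This proves Eq. (22). ∎

## APPENDIX D: PROOF OF THEOREM 2

The function $\chi$ is strictly convex, tends to infinity, and satisfies $\chi(\bar p)\le0$. So $q_*$ exists. If $\gamma=\kappa$ and $p<2$, then $q_*=p$. In the other cases $\chi(p)<0$ and $q_*>p$.

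Write the post-collisional velocity as $X+X'$, where

$$X=(\mathsf I-b_{rj}\sigma\sigma^{\mathsf T})V_r,\qquad X'=b_{rj}\sigma\sigma^{\mathsf T}V_j,$$

and $V_r$, $V_j$, $\sigma$ are independent. Given the velocities, $|X|$ and $|X'|$ are distributed as $a_{rj}|V_r|$ and $b_{rj}|c||V_j|$, respectively.

**Finite moments.** If $q_*=p$, the claim follows from Eq. (16) or Eq. (10). Otherwise take $p<q<q_*$, so that $\chi(q)<0$.

Use the solution $\Phi^0$ in case (a), and a solution with centered, compactly supported data in case (b). Its scaled first absolute moments are bounded in time. We have

$$|X+X'|^q\le|X|^q+|X'|^q+C\big(|X|^{q-1}|X'|+|X||X'|^{q-1}\big).$$

Pair the scaled moments of order $q$ with the positive left Perron vector of $\mathsf L(q)$. By Hölder's inequality, the resulting quantity $m$ obeys $\dot m\le\chi(q)m+Cm^{1-1/q}$. It is therefore bounded, and Fatou's lemma gives the claim.

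**Infinite moments.** Let $V_r$ have the law of the profile, and put $\omega_r=\sum_j\omega_{rj}$. Stationarity says that $V_r$ is distributed as $e^{\gamma\tau}(X+X')$. Here $j$ is chosen with probability $\omega_{rj}/\omega_r$, and $\tau$ is an independent exponential time of rate $\omega_r$. This has three consequences:

- $|V_r|$ has no atoms except possibly at zero.
- $V_r$ is unbounded unless it vanishes identically.
- If one species has a finite moment of order $q$, then all species do.

Suppose that these moments are finite for some $q>q_*$, and choose $q'\in(q_*,q)$. For small $\varepsilon>0$, define

$$
(\mathcal B\varphi)_r(x)=\gamma x\varphi_r'-\omega_r\varphi_r+(1-\varepsilon)\sum_j\Big\langle\omega_{rj}\varphi_r\big((1-\varepsilon)a_{rj}x\big)+\omega_{jr}\varphi_j\big((1-\varepsilon)b_{jr}|c|x\big)\Big\rangle .
$$

On multiples of $x^q$, this operator acts as a small perturbation of $\mathsf L(q)^{\mathsf T}+q\gamma$. Hence it has eigenfunctions $e_rx^q$ and $e'_rx^{q'}$ with positive coefficients. For small $\varepsilon$, their eigenvalues satisfy $\chi_\varepsilon(q)>\chi_\varepsilon(q')>0$.

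Choose $x_0$ such that $\mathbb P(|V_j|\le\varepsilon x_0/2)\ge1-\varepsilon$ for all $j$. Put

$$\varphi_r=(e_rx^q-\Gamma_0e'_rx^{q'})_+,$$

with $\Gamma_0$ so large that every $\varphi_r$ vanishes on $[0,x_0]$. Each $\varphi_r$ is nondecreasing. Since the gain terms of $\mathcal B$ preserve order, $\mathcal B\varphi\ge\chi_\varepsilon(q')\varphi$ away from the kinks.

The events $\{|X|>x_0,\ |V_j|\le\varepsilon x_0/2\}$ and $\{|X'|>x_0,\ |V_r|\le\varepsilon x_0/2\}$ are disjoint. Restricting to them gives

$$
\mathbb E\varphi_r(|X+X'|)\ge(1-\varepsilon)\,\mathbb E\big[\varphi_r((1-\varepsilon)|X|)+\varphi_r((1-\varepsilon)|X'|)\big].
$$

Testing the stationary equation with $\varphi$ and summing over species, we obtain

$$
0\ge\sum_r\mathbb E(\mathcal B\varphi)_r(|V_r|)\ge\chi_\varepsilon(q')\sum_r\mathbb E\varphi_r(|V_r|).
$$

Every $V_r$ is therefore bounded, and so vanishes identically. This is false for each of the three profiles. ∎
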